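\documentclass[leqno,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\title{Crystalline lattices for tame coverings\\ and for Deligne-Lusztig varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{satz}{Theorem}[section]
\newtheorem{kor}[satz]{Corollary}
\newtheorem{lem}[satz]{Lemma}
\newtheorem{pro}[satz]{Proposition}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\res}{res}
\newcommand{\GG}{{\mathbb G}}
\newcommand{\BB}{{\mathbb B}}
\newcommand{\TT}{{\mathbb T}}
\newcommand{\UU}{{\mathbb U}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cT}{{\mathcal T}}
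\newcommand{\cW}{{\mathcal W}}
\newcommand{\DR}{{\rm DR}}
\newcommand{\St}{{\rm St}}
\newcommand{\pr}{{\rm pr}}
\newcommand{\oX}{\overline{X}}
\newcommand{\oE}{\overline{E}}
\newcommand{\of}{\overline{f}}

\begin{document}
\maketitle

\begin{abstract}
Let $X\to Y^0$ be a finite \'etale covering in characteristic $p$, where $Y^0$ is the complement of a normal crossings divisor in a smooth proper scheme $Y$. The direct image of the constant crystal extends to a locally free logarithmic crystal on $Y$ if and only if the covering is tame. In that case there is a canonical equivariant extension with Frobenius, and it yields a lattice in the rigid cohomology of $X$. For a Deligne-Lusztig variety we prove that the summand attached to a character of the torus has torsion free crystalline cohomology, concentrated in the middle degree, provided that its residues are non-zero and avoid $2(h-2)$ explicit classes modulo $p$. Here $h$ is the Coxeter number. The constant $h-2$ is optimal for every simple root system with $h\ge3$. Under further genericity conditions we find the socle of the reduction of the lattice and prove a sum formula for its Frobenius filtration.
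\end{abstract}

\begin{center} {\bf Introduction} \end{center}

Let $k$ be a perfect field of characteristic $p>0$, with ring of Witt vectors $W$, and put $K=W[1/p]$. To apply rigid cohomology to questions modulo $p$ one needs a Frobenius stable lattice in it, together with information on the reduction of this lattice. Let $Y^0$ be the complement of a normal crossings divisor in a smooth proper $k$-scheme $Y$. For abelian coverings $f:X\to Y^0$ of degree prime to $p$, Grosse-Kl\"onne \cite{gk} constructed an equivariant logarithmic $F$-crystal $E$ on $Y$ with $H^*_{crys}(Y/W,E)\otimes K=H^*_{rig}(X)$. He expressed the reduction modulo $p$ of the alternating sum of these groups through Hodge cohomology, and applied this to Deligne-Lusztig varieties. We improve this theorem in two directions.

The first concerns the class of coverings. In \cite[\S2, Remark (3)]{gk} it is asked whether an equivariant $E$ exists for non-abelian coverings of degree prime to $p$, and the introduction of \cite{gk} expresses the expectation that $E$ exists for more general tame coverings. We show that {\it the whole construction works for every tame covering}, Galois or not and of any degree, and that {\it for a wild covering there is no logarithmic extension at all}, even up to isogeny and without Frobenius (Theorems \ref{crystal}, \ref{wild}, \ref{compare}, \ref{virtual}). This part mostly combines known results of logarithmic geometry.

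The second direction requires most of the work. The Hodge theoretic formula of \cite{gk} is an identity in a Grothendieck group, so it does not see which lattice has been constructed. The obstacle to saying more is torsion in $H^*_{crys}(Y/W,E)$. Let $X$ be a Deligne-Lusztig variety of dimension $r$, for any reductive group and any Weyl group element. Then $E$ is a sum of rank one crystals $E_\theta$, indexed by the characters $\theta$ of a finite torus. Let $h$ be the Coxeter number. We prove (Theorem \ref{main}):

\medskip
{\it Suppose that each residue of $E_\theta$ is non-zero and is not congruent modulo $p$ to an integer $a$ with $3-h\le a\le h-2$. Then $H^i_{crys}(Y/W,E_\theta)=0$ for $i\ne r$, the $W$-module $M_\theta=H^r_{crys}(Y/W,E_\theta)$ is free, and $M_\theta/pM_\theta$ is the $r$-th de Rham cohomology of $E_\theta/p$.}
\medskip

For every simple root system with $h\ge3$ this becomes false if the excluded range is made smaller by one at each end (Theorem \ref{sharp}). For more generic $\theta$ the module $M_\theta/pM_\theta$ has a simple socle, with explicit highest weight (Theorem \ref{socle}). Frobenius defines a filtration on $M_\theta/pM_\theta$, for which we obtain a sum formula (Corollary \ref{sum}).

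In section \ref{secone} we construct $E$ and prove the converse for wild coverings. Section \ref{sectwo} contains the comparison with rigid cohomology and the formulas in the Grothendieck group. In section \ref{secthree} we induce the de Rham cohomology of $E_\theta/p$ from the finite group to the algebraic group and filter the result by complexes of modules over the Frobenius kernel. These complexes can be computed one simple reflection at a time. Section \ref{secfour} draws the consequences for $M_\theta$.

We turn to earlier work. Haastert and Jantzen \cite{hj} studied the crystalline lattices and their filtrations for ${\rm SL}_2$, and \cite{gk} asks for a generalization. In higher rank, the closing remark of \cite{gk} reports the vanishing for $p-1$ characters in the case of ${\rm GL}_3$, and points out that it can fail. Jantzen \cite{ja} related the composition factors of reduced Deligne-Lusztig characters to baby Verma modules; see \cite{llhlm} for a recent treatment. Our Proposition \ref{filt} may be viewed as a version of this relation for complexes. Lattices with simple cosocle for ${\rm GL}_3$ are studied by algebraic means in \cite{lattice}. The normal compactification of $X$ is described in \cite{br}; for coherent cohomology of the compactifications see \cite{wang}, \cite{sath}. Kummer \'etale liftings are used for tame coverings of curves in \cite[\S7]{bkk}, and logarithmic extensions of isocrystals are studied in \cite{shihopar}. The characteristic $p$ step in Theorem \ref{wild} is due to Kindler \cite{kin}. Inducing from the finite group and then filtering is a method of Bendel, Nakano and Pillen \cite{bnp}. The rank one calculation in Lemma \ref{step} is of the kind that underlies the intertwining functors of \cite{bb}, \cite{bmr}.\\

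{\it Notations:} We write $\sigma$ for the Frobenius of $W$ and put $\{a\}=a-\lfloor a\rfloor$. A smooth scheme with a normal crossings divisor carries the associated log structure, while $k$ and $W$ carry the trivial one. Crystals, crystalline cohomology and the complexes $\Omega^\bullet$ are logarithmic \cite{kato}. Groups act on functions and cohomology by inverse pull back. For a finite group $G$ and a $W[G]$-module $M$ of finite length, $[M]$ is its class in the Grothendieck group of $k[G]$-modules, and $[M]^{(p)}$ is the class of $M\otimes_{W,\sigma}W$. An element of $\ZZ_{(p)}$ is called divisible by $p$ if it lies in $p\ZZ_{(p)}$.

\section{Equivariant $F$-crystals for tame coverings}\label{secone}

Let $Y$ be a smooth proper $k$-scheme of pure dimension $d$, let $D$ be a normal crossings divisor on $Y$ and put $Y^0=Y-D$. Let $f:X\to Y^0$ be finite \'etale and let $\of:\oX\to Y$ be the normalization of $Y$ in $X$. A finite group $G$ is assumed to act compatibly on $X$, $Y^0$ and $Y$; it may contain covering transformations. We call $f$ {\it tame} if it is tamely ramified over the generic points of $D$.

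Let $f$ be tame. By Abhyankar's lemma \cite[2.3.2]{gm}, \'etale locally on $Y$ we have $D=\{t_1\cdots t_s=0\}$, and $\oX$ is a disjoint union of schemes
\begin{gather}Y\times_{\Spec\ZZ[{\mathbb N}^s]}\Spec\ZZ[Q],\qquad Q=A\cap{\mathbb Q}_{\ge0}^s,\label{kummer}\end{gather}
where $\ZZ^s\subset A\subset N^{-1}\ZZ^s$ is a lattice and $p\nmid N$. The structure sheaf of (\ref{kummer}) is free over $\cO_Y$ on the monomials $t^a$ with $a\in A\cap[0,1)^s$. Give $\oX$ the log structure of functions invertible on $X$, for which $Q$ is a chart. Then $\of$ is finite, flat and log \'etale. So $\oX$ is fine, saturated and log smooth over $k$, and $\Omega^m_{\oX}=\of^*\Omega^m_Y$. Put
$$E=\of_{crys,*}\cO_{\oX/W}.$$

\begin{satz}\label{crystal} Let $f$ be tame.\\
(a) $E$ is a locally free crystal on $Y$ extending $f_{crys,*}\cO_{X/W}$. It carries commuting actions of $G$ and of a Frobenius $\phi$, and $R\Gamma_{crys}(Y/W,E)=R\Gamma_{crys}(\oX/W)$.\\
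(b) Its reduction modulo $p$ is the vector bundle $\oE=\of_*\cO_{\oX}$, with the connection given by exterior differentiation.\\
(c) On a local lifting of $Y$ with a Frobenius lifting $t_i\mapsto t_i^p$, the summand of $E$ belonging to (\ref{kummer}) has the basis $t^a$, $a\in A\cap[0,1)^s$, and
$$\nabla(t^a)=\sum_ia_i\,t^a\,d\log t_i,\qquad\phi(t^a)=t^{\lfloor pa\rfloor}\cdot t^{\{pa\}}.$$
\end{satz}

{\sc Proof:} Let $U\hookrightarrow T$ be a small affine object of the crystalline site of $Y$. Lift the chart ${\mathbb N}^s$ to $T$ and replace $Y$ by $T$ in (\ref{kummer}). This gives a finite flat log \'etale lifting $\oX_T\to T$ of $\oX_U\to U$. By \cite[6.4]{kato} the crystalline cohomology of $\oX_U$ over $T$ is the de Rham cohomology of $\oX_T$ over $T$, and the relative differentials vanish. Hence $E_T=\cO_{\oX_T}$ and the higher direct images are zero. The formation of $\oX_T$ commutes with base change in $T$, so $E$ is a locally free crystal. The actions of $G$ and $\phi$ come from functoriality, and the Leray spectral sequence completes the proof of (a). Statements (b) and (c) are read off from $E_T=\cO_{\oX_T}$, since $t^a\mapsto t^{pa}$ lifts Frobenius.\hfill$\Box$\\

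For the cyclic coverings of \cite[\S1]{gk}, the formulas in (c) show that $E$ is the $F$-crystal constructed there.

\begin{satz}\label{wild} Suppose that there is a locally free crystal on $Y$ whose restriction to $Y^0$ is isogenous to $f_{crys,*}\cO_{X/W}$. Then $f$ is tame.
\end{satz}

{\sc Proof:} Let $\eta$ be a generic point of $D$. Choose a small affine neighbourhood of $\eta$ and a smooth $p$-adically complete lifting $R$ of its ring, with \'etale coordinates $t_1,\ldots,t_d$ such that $t_1$ defines $D$ and $t_2,\ldots,t_d$ are units. Put $\delta_i=t_i\partial/\partial t_i$. Let $R'$ be the $p$-adic completion of $R[1/t_1]$ and $S$ the finite \'etale $R'$-algebra lifting $X$. The hypothesis provides a finite free $R$-module $M$, stable under the $\delta_i$, with $M\otimes_RR'[1/p]=S[1/p]$.

Let $\psi:S\to S[[u_1,\ldots,u_d]]$ be the Taylor homomorphism with $\psi(t_i)=t_i(1+u_i)$. Its coefficients are the operators $\prod_i\binom{\delta_i}{n_i}$. They preserve both $S$ and $M[1/p]$, hence also $M'=S\cap M[1/p]$. Since $R'\cap R[1/p]=R$, we have $M'\subset p^{-c}M$ for some $c$, so $M'$ is finitely generated. The module $M'/pM'$ injects into $S/pS$ and has the same generic rank as $M$. Localizing at $\eta$ we obtain an $\cO_{Y,\eta}$-lattice in the algebra of rational functions on $X$ which is stable under the coefficients of $\psi$. The normalization $B$ of $\cO_{Y,\eta}$ is also a lattice, so $\psi(B)\subset t_1^{-c'}B[[u]]$ for some $c'$.

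By \cite[Theorem 6.1]{kin} such a lattice forces tameness; here is a direct argument. Let $v$ be a valuation of $B$ over $\eta$. Extend it to $B_v[[u]][1/t_1]$ by taking the minimum over the coefficients; this is again a valuation. For $b\in B$ the numbers $n\,v(\psi(b))=v(\psi(b^n))$ are bounded below, so $v(\psi(b))\ge0$. It follows that $\psi$ maps $B_v$ to $B_v[[u]]$. Write $t_1=b\,t^e$ with a uniformizer $t$ and a unit $b$ of $B_v$. Applying $\psi$ gives $v(\psi(t))=v(t)$. Thus each $\delta_i$ preserves $B_v$ and $tB_v$, and induces a derivation of the residue field $\kappa$. The derivations $\delta_2,\ldots,\delta_d$ show that $dt_2,\ldots,dt_d$ are independent in the $(d-1)$-dimensional space $\Omega^1_{\kappa/k}$. Hence $\kappa$ is separable over $k(t_2,\ldots,t_d)$, and $\delta_1$ induces zero on $\kappa$. Now $1=\delta_1(b)/b+e\,\delta_1(t)/t$ shows that $p\nmid e$.\hfill$\Box$

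\section{Rigid cohomology and reduction modulo $p$}\label{sectwo}

We keep the notation of section \ref{secone} and assume that $f$ is tame. The complex $R\Gamma_{crys}(Y/W,E)$ is perfect, with derived reduction $R\Gamma(Y,\Omega^\bullet_Y\otimes\oE)$. Thus we have equivariant exact sequences
\begin{gather}0\to H^s_{crys}(Y/W,E)/p\to H^s(Y,\Omega^\bullet_Y\otimes\oE)\to H^{s+1}_{crys}(Y/W,E)[p]\to0.\label{uct}\end{gather}

\begin{satz}\label{compare} There is a canonical isomorphism, compatible with $G$ and Frobenius,
$$H^*_{crys}(Y/W,E)\otimes_WK\cong H^*_{rig}(X).$$
\end{satz}

{\sc Proof:} By \cite[5.10]{niz} there is a log blow-up $b:\widetilde X\to\oX$ such that $\widetilde X$ is smooth and $\widetilde X-X$ is a strict normal crossings divisor. We have $\Omega^m_{\widetilde X}=b^*\Omega^m_{\oX}$, and $Rb_*\cO_{\widetilde X}=\cO_{\oX}$ by \cite[11.3]{katotor}. So $b$ induces an isomorphism in de Rham cohomology, and by Nakayama's lemma also in crystalline cohomology. Shiho's comparison theorem \cite[2.4.4, 3.1.1]{shiho}, with constant coefficients, identifies $H^*_{crys}(\widetilde X/W)\otimes K$ functorially with $H^*_{rig}(X)$. Any two choices of $\widetilde X$ are dominated by a third. Therefore the resulting isomorphism does not depend on the choice, and in particular it is $G$-equivariant.\hfill$\Box$

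\begin{satz}\label{virtual} (a) The reduction modulo $p$ of $\sum_s(-1)^sH^s_{rig}(X)$ is
$$\sum_{s,m}(-1)^{s+m}[H^s(Y,\Omega_Y^m\otimes\oE)].$$
(b) Let $C$ be the cone of the linearization of $\phi$ on $R\Gamma_{crys}(Y/W,E)$. Its cohomology has finite length and is killed by $p^d$, and
$$\sum_s(-1)^s[H^s(C)]=\sum_{s,m}(-1)^{s+m}\,m\,[H^s(Y,\Omega_Y^m\otimes\oE)]^{(p)}.$$
\end{satz}

{\sc Proof:} (a) follows from Theorem \ref{compare} and (\ref{uct}), because $[M/p]=[M[p]]$ for $M$ of finite length.

(b) The log scheme $\oX$ is saturated, hence of Cartier type over $k$. Its crystalline cohomology is computed by the logarithmic de Rham-Witt complex $\mathcal A$, which is functorial, $p$-torsion free and lives in degrees $0,\ldots,d$. Moreover ${\mathcal A}/p\simeq\Omega^\bullet_{\oX}$, and $\phi$ maps $\mathcal A$ bijectively onto the subcomplex $\eta_p{\mathcal A}$ with terms $\{a\in p^m{\mathcal A}^m: da\in p^{m+1}{\mathcal A}^{m+1}\}$. For these facts see \cite[\S4]{hk} and \cite{yao}; the classical case is \cite[8.20]{bo}. So $C=R\Gamma({\mathcal A}/\eta_p{\mathcal A})$. The $j$-th graded piece of the $p$-adic filtration on ${\mathcal A}/\eta_p{\mathcal A}$ is $({\mathcal A}/p)/\tau_{\le j}({\mathcal A}/p)$, which is zero for $j\ge d$. The sheaf ${\mathcal H}^m({\mathcal A}/p)$ occurs in exactly $m$ of these pieces, and the Cartier isomorphism identifies it semilinearly with $\Omega^m_{\oX}$.\hfill$\Box$

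\section{Deligne-Lusztig varieties and Frobenius kernels}\label{secthree}

From now on $k=\overline{\mathbb F}_q$. Let $\GG$ be a simply connected semisimple group over $k$, with the Frobenius endomorphism $F$ of an ${\mathbb F}_q$-structure. (For reductive groups see the end of section \ref{secfour}.) Fix an $F$-stable Borel subgroup $\BB=\TT\UU$ with $F$-stable maximal torus $\TT$. As in \cite{rag}, the roots of $\UU$ are the negative ones. Let $\Lambda$ be the character group of $\TT$, $\cW$ the Weyl group, $\rho$ the half sum of the positive roots, and $h$ the largest Coxeter number of a simple factor. On $\Lambda$ the map $F$ is $q$ times a diagram automorphism. For a $\BB$-module $J$ let $\cL(J)$ be the associated sheaf on $\cB=\GG/\BB$.

Fix simple reflections $s_1,\ldots,s_r$ with $r\ge1$. Let $\alpha_i$ be the simple root, $\dot s_i$ a representative and ${\mathbb P}_i\supset\BB$ the minimal parabolic subgroup belonging to $s_i$. The word need not be reduced. Put
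$$w_n=s_1\cdots s_n,\qquad w=w_r,\qquad\beta_i=s_r\cdots s_{i+1}\alpha_i,$$
$$Z_n=\{(g_0\BB,\ldots,g_n\BB)\in\cB^{n+1}: g_{i-1}^{-1}g_i\in{\mathbb P}_i\mbox{ for all }i\}\qquad(0\le n\le r).$$
Let $\pi_i:Z_n\to\cB$ be the projections, $\cL_i(\lambda)=\pi_i^*\cL(\lambda)$ and $D_i=\{\pi_{i-1}=\pi_i\}$. The map $\pi_n$ is smooth, and $\sum D_i$ is a relative normal crossings divisor for it. The subscheme
$$Y=\{\pi_r=F\pi_0\}\subset Z_r$$
is smooth and projective of dimension $r$, and the $D_i$ cut out a normal crossings divisor $D$ on it \cite[9.11]{dl}. Over $Y^0=Y-D$ lies
$$X=\{(g_0\UU,\ldots,g_r\UU): g_{i-1}^{-1}g_i\in\UU\dot s_i\UU,\ g_r\UU=F(g_0)\UU\},$$
a $\GG^F$-equivariant torsor under $T_w=\{t\in\TT:F(t)=w^{-1}tw\}$. Here $t$ acts by $g_i\mapsto g_i\cdot w_i^{-1}tw_i$. For a reduced word, $X$ is the Deligne-Lusztig variety of $w$.

The order of $T_w$ is prime to $p$, and its characters form the group $\Lambda/(w-F)\Lambda$. The crystal of section \ref{secone} splits as $E=\bigoplus_\theta E_\theta$, where $T_w$ acts on $E_\theta$ through the Teichm\"uller lift of $\theta$. Frobenius maps $E_\theta$ to $E_{\theta^p}$. Write
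$$H^i_{dR}(\theta)=H^i(Y,\Omega_Y^\bullet\otimes\oE_\theta),$$
$$\Xi_\theta=\{\xi\in\Lambda\otimes{\mathbb Q}: (w-F)\xi\in\Lambda,\ ((w-F)\xi)|_{T_w}=\theta\}.$$
This is a coset of $\Lambda$ in $\Lambda\otimes\ZZ_{(p)}$. Put $\res_i(\theta)=\{\langle\xi,\beta_i^\vee\rangle\}$ for any $\xi\in\Xi_\theta$. By Lemma \ref{restr} below this is the residue of $E_\theta$ along $D_i$.\\

{\bf Definition:} Let $c\ge0$ be real. We call $\theta$ {\it $c$-generic} if, for every $i$, no $z\in\res_i(\theta)+\ZZ$ with $|z|\le c$ is divisible by $p$.\\

For an integer $c$ this says that each residue is non-zero and is not congruent modulo $p$ to an integer $a$ with $1-c\le a\le c$. It forces $p>2c$. In particular, if an $(h-2)$-generic character exists, then $q\ge h$.

We next extend $\oE_\theta$ from $Y$ to $Z_r$. For $\lambda\in\Lambda$ the line bundle $\cL_i(\lambda)\otimes\cL_{i-1}(-s_i\lambda)$ has a $\GG$-invariant rational section which takes the value $1$ when $g_{i-1}^{-1}g_i\in\UU\dot s_i\UU$. Its divisor is $\langle\lambda,\alpha_i^\vee\rangle D_i$, as one sees from the degree on ${\mathbb P}_i/\BB$. Multiplying such sections we get, on $Z_n$, an invariant rational section $e_n(\lambda)$ of $\cL_n(\lambda)\otimes\cL_0(-w_n\lambda)$, multiplicative in $\lambda$, with divisor $\sum_{i\le n}\langle s_{i+1}\cdots s_n\lambda,\alpha_i^\vee\rangle D_i$.

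Let $\Omega_n^\bullet$ be the logarithmic de Rham complex of $Z_n$ {\it relative to $\pi_n$}. Since $dF=0$, its differential is linear over $\cO_{\cB\times\cB}$ through the map
$$\pr=(F\pi_0,\pi_n):Z_n\longrightarrow\cB\times\cB.$$
So every sheaf pulled back along $\pr$ has a canonical relative connection. For $u,y\in\Lambda\otimes\ZZ_{(p)}$ with $w_nu-Fy\in\Lambda$ define
$$\cM_n(u,y)=\cL_0(w_nu-Fy)\Big(\sum_{i\le n}\lfloor\langle s_{i+1}\cdots s_nu,\alpha_i^\vee\rangle\rfloor D_i\Big).$$
Choose $N$ prime to $p$ with $Nu,Ny\in\Lambda$. Away from the $D_i$, multiplication by $e_n(Nu)$ identifies $\cM_n(u,y)^{\otimes N}$ with $\cL_0(-FNy)\otimes\cL_n(Nu)$, which is a pull back along $\pr$. Let $\nabla$ be the relative connection on $\cM_n(u,y)$ whose $N$-th tensor power is the canonical one. It is integrable, $\GG$-equivariant and logarithmic, and its residue along $D_i$ is $\{\langle s_{i+1}\cdots s_nu,\alpha_i^\vee\rangle\}$ modulo $p$. For $\epsilon,\epsilon'\in\Lambda$, division by $e_n(\epsilon)$ gives a horizontal isomorphism
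\begin{gather}\cM_n(u,y)\otimes\cL_0(F\epsilon')\otimes\cL_n(\epsilon)\cong\cM_n(u+\epsilon,y-\epsilon').\label{twist}\end{gather}
We write $\DR(\cM)=\Omega_n^\bullet\otimes\cM$. Being $\cO_{\cB\times\cB}$-linear, this complex can be tensored with sheaves on $\cB\times\cB$, and pulled back along maps to $\cB\times\cB$. After direct image under the Frobenius of $Z_n$ it is a complex of equivariant coherent sheaves, and derived functors are taken in this sense.

\begin{lem}\label{restr} For $x\in\Xi_\theta$ the restriction of $\DR(\cM_r(x,x))$ to $Y=\pr^{-1}(\mbox{\rm diagonal})$ is $\Omega_Y^\bullet\otimes\oE_\theta$. The residue of $E_\theta$ along $D_i$ is $\res_i(\theta)$.
\end{lem}

{\sc Proof:} On $Y$ we have $\pi_r=F\pi_0$, so forms pulled back along $\pi_r$ restrict to zero. The resulting surjection $\Omega_r^1|_Y\to\Omega^1_Y$ of bundles of rank $r$ is an isomorphism. The sections of $\cL_0((w-F)x)$ over $Y^0$ are the functions $\varphi$ on $X$ in the $\theta$-eigenspace, and $e_r(Nx)$ is the function $1$ on $X$. Hence the identification used to define $\nabla$ sends $\varphi^{\otimes N}$ to the function $\varphi^N$ on $Y^0$. This shows that $\nabla$ is exterior differentiation. It also shows that for a local generator $\varphi$ of $\cL_0((w-F)x)$, the function $\varphi^N$ has order $N\langle x,\beta_i^\vee\rangle$ along $D_i$. So the eigenfunctions which are regular on $\oX$ are the sections of $\cM_r(x,x)|_Y$. The residues follow from Theorem \ref{crystal}(c).\hfill$\Box$\\

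Let $\GG_F$ be the scheme theoretic kernel of $F$. When $\GG$ acts on $\cB$ through $F$, we have $\cB=\GG/\GG_F\BB$, so equivariant quasi-coherent sheaves are the same as $\GG_F\BB$-modules. In this way we regard
$$\cK_n(u,y)=R(F\pi_0)_*\DR(\cM_n(u,y))$$
as an object of the derived category of $\GG_F\BB$-modules. With the baby Verma modules $I(\lambda)=\Ind_\BB^{\GG_F\BB}\lambda$ we have $\cK_0(u,y)=I(u-Fy)$.

\begin{lem}\label{step} (a) $\cK_n(u,y)$ is an iterated extension of shifts of modules $I(\eta-\rho-Fy)$, where $\eta$ lies in the convex hull $\conv(\cW(u+\rho))$.\\
(b) Let $n\ge1$ and $z=\langle u+\rho,\alpha_n^\vee\rangle$. Suppose that no $z'\in z+\ZZ$ with $|z'|\le|z|-1$ is divisible by $p$. Then
$$\cK_n(u,y)\cong\cK_{n-1}(s_n(u+\rho)-\rho,\,y)[-1].$$
\end{lem}

{\sc Proof:} Write $s=s_n$, $\alpha=\alpha_n$ and $\cM'=\cM_{n-1}(su,y)$. Let $\varpi:Z_n\to Z_{n-1}$ be the projection, a ${\mathbb P}^1$-bundle with section $D_n$. For $m\in\ZZ$ put $\cM^m=(\varpi^*\cM')(mD_n)$. Then $\cM_n(u,y)=\cM^{\lfloor z\rfloor-1}$, and $\nabla$ is a logarithmic connection on each $\cM^m$, with residue $z-1-m$ along $D_n$. We have $R\varpi_*\cO(-D_n)=0$ and $\cO(D_n)|_{D_n}=\cL_{n-1}(\alpha)$. Hence $R\varpi_*\cO(mD_n)$ is an iterated extension of shifts of the $\cL_{n-1}(a\alpha)$ with $0\le a\le m$ or $m<a<0$. In particular $R\varpi_*\cO(-2D_n)=\cL_{n-1}(-\alpha)[-1]$.

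The scheme $Z_n$ is the fibre product over $\cB$ of $Z_{n-1}$ and of the space of pairs $(g_{n-1}\BB,g_n\BB)$. This gives an exact sequence
$$0\to\cL_{n-1}(-\alpha)(D_n)\to\Omega_n^1\to\varpi^*\Omega^1_{n-1}\to0,$$
and thus an exact sequence of complexes
\begin{gather}0\to\varpi^*\DR(\cM')\otimes\cL_{n-1}(-\alpha)((m+1)D_n)[-1]\to\DR(\cM^m)\to\varpi^*\DR(\cM')(mD_n)\to0.\label{seq}\end{gather}
In the outer terms the differential is relative to $(\pi_{n-1},\pi_n)$. The twisting line bundles come from the space of pairs and are horizontal. So the projection formula for $\varpi$ applies to the outer terms as complexes.

(a) We prove this for each $R(F\pi_0)_*(\Omega_n^j\otimes\cM_n(u,y))$, by induction on $n$. Take $m=\lfloor z\rfloor-1$ in (\ref{seq}). By (\ref{twist}), $R\varpi_*(\Omega_n^j\otimes\cM_n(u,y))$ is an iterated extension of shifts of bundles $\Omega^{j'}_{n-1}\otimes\cM_{n-1}(u',y)$ with $u'+\rho=s(u+\rho)+a'\alpha$, where $a'$ is an integer between $0$ and $z$. So $u'+\rho$ lies on the segment from $s(u+\rho)$ to $u+\rho$, and the induction hypothesis applies.

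(b) Let $t$ be a local equation of $D_n$. On $\DR(\cM^m)/\DR(\cM^{m-1})$, contraction with $t\partial/\partial t$ is a homotopy between zero and multiplication by the residue $z-1-m$. So this quotient is acyclic unless $p$ divides $z-1-m$ (compare \cite[2.10]{ev}). If $z\ge0$ we lower $m$ from $\lfloor z\rfloor-1$ to $-1$; the residues met lie in $[0,z-1]$. If $z<0$ we raise $m$ to $-2$; the residues met lie in $[z+1,0)$. By hypothesis $\DR(\cM_n(u,y))$ is therefore quasi-isomorphic to $\DR(\cM^{-1})$ or to $\DR(\cM^{-2})$. For $m=-1$ the functor $R\varpi_*$ kills the right term of (\ref{seq}), and for $m=-2$ it kills the left term. In both cases the other term gives $\DR(\cM'\otimes\cL_{n-1}(-\alpha))[-1]$. Now use (\ref{twist}) and $su-\alpha=s(u+\rho)-\rho$.\hfill$\Box$\\

For $\xi\in\Xi_\theta$ put
$$\cT(\xi)=\cK_r(\xi-\rho,\xi-\rho).$$
Let $\|\cdot\|$ be the norm on $\Lambda\otimes{\mathbb R}$ with unit ball $\conv(\cW\rho)$. It is $\cW$-invariant, and
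\begin{gather}\|F\xi\|=q\|\xi\|,\qquad|\langle\xi,\beta^\vee\rangle|\le(h-1)\|\xi\|\quad\mbox{for all roots }\beta.\label{norm}\end{gather}
For dominant $\lambda$ let $L(\lambda)$ be the simple $\GG$-module of highest weight $\lambda$. Call $\lambda$ {\it restricted} if $(q-1)\rho-\lambda$ is also dominant. In that case all weights of $L(\lambda)$ have norm at most $q-1$.

The Steinberg module $\St=L((q-1)\rho)$ is projective for $\GG^F$ and for $\GG_F\TT$. As a module for $\BB\cap\GG_F\TT$ it is the projective cover of $(q-1)\rho$; see \cite[II.9, II.10]{rag}. A {\it test module of level $c$} is a $\GG$-module $V=\St\otimes V'$, where $V'$ is finite dimensional and all its weights have norm at most $c(q-1)$. It is projective for both groups. Frobenius reciprocity gives
\begin{gather}\dim\Hom_{\GG_F\TT}(V,I(\kappa+(q-1)\rho))=\dim V'_\kappa.\label{mult}\end{gather}
By Lemma \ref{step}(a), $\cT(\xi)$ is built from modules $I(\kappa+(q-1)\rho)$ with $\kappa=\eta-F\xi$ and $\|\eta\|\le\|\xi\|$. For these $\|\kappa\|\ge(q-1)\|\xi\|$. Therefore
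\begin{gather}\RHom_{\GG_F\TT}(V,\cT(\xi))=0\qquad\mbox{if }\|\xi\|>c.\label{far}\end{gather}

\begin{pro}\label{filt} Let $q\ge h$ and let $V$ be a test module of level $c$.\\
(a) The complex $\RHom_{\GG^F}(V,R\Gamma(Y,\Omega_Y^\bullet\otimes\oE_\theta))$ has a finite filtration, functorial in $V$, whose graded pieces are the $\RHom_{\GG_F\TT}(V,\cT(\xi))$ for $\xi\in\Xi_\theta$ with $\|\xi\|\le c$.\\
(b) Suppose that these $\cT(\xi)$ have no cohomology in degrees less than $m$. If $\Hom_{\GG_F\BB}(V,H^m\cT(\xi_0))\ne0$ for some $\xi_0\in\Xi_\theta$, then $H^m_{dR}(\theta)\ne0$.
\end{pro}

{\sc Proof:} Fix any $\xi_0\in\Xi_\theta$, and put $x=\xi_0-\rho$ and $\cM=\cM_r(x,x)$. For a $\BB\times\BB$-module $J$, with associated sheaf $\cL(J)$ on $\cB\times\cB$, define
$$P(J)=\RHom_\GG\big(V,R\Gamma(Z_r,\DR(\cM)\otimes\pr^*\cL(J))\big).$$
The functor $P$ takes short exact sequences to triangles and commutes with filtered direct limits. By (\ref{twist}), for a $\BB$-module $J'$ and $\epsilon\in\Lambda$ we have
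\begin{gather}P(J'\boxtimes\epsilon)=\RHom_{\GG_F\BB}(V,\cK_r(x+\epsilon,x)\otimes F^*J').\label{box}\end{gather}

{\bf (I)} The direct image of the structure sheaf under the affine map $\GG\times\cB\to\cB\times\cB$, $(g,b)\mapsto(b,gb)$, is $\cL(k[\BB])$. Here $\BB\times\BB$ acts on $k[\BB]$ by $((b_1,b_2)\psi)(b)=\psi(b_2^{-1}bb_1)$. The base change of this map along $\pr$ is
$${\mathcal Y}=\{(g,z)\in\GG\times Z_r:\pi_r(z)=gF\pi_0(z)\}.$$
Let $g'\in\GG$ act on $\mathcal Y$ by $(g,z)\mapsto(g'gF(g')^{-1},g'z)$. By Lang's theorem the first projection is an equivariant map to $\GG\cong\GG/\GG^F$, with fibre $Y$ over $1$. The pull back of $\DR(\cM)$ to $\mathcal Y$ is an equivariant $\cO_\GG$-linear complex. By Lemma \ref{restr} its restriction to $Y$ is $\Omega_Y^\bullet\otimes\oE_\theta$. Its hypercohomology is therefore $\Ind_{\GG^F}^\GG R\Gamma(Y,\Omega_Y^\bullet\otimes\oE_\theta)$. This induction is exact because $\GG/\GG^F$ is affine. Hence $P(k[\BB])$ is the complex in (a).

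{\bf (II)} For $\xi=\xi_0+\epsilon\in\Xi_\theta$ let $J_\xi\subset k[\BB]$ be the $\epsilon$-weight space of the second copy of $\TT$. For the first copy of $\BB$ it is the module $\Ind_\TT^\BB(-\epsilon)$, whose weights $\epsilon'$ satisfy $\epsilon'\ge-\epsilon$ in the dominance order. The second copy of $\BB$ lowers weights. So for every downward closed subset $\Gamma\subset\Xi_\theta$, the sum $J_\Gamma=\bigoplus_{\xi\in\Gamma}J_\xi$ is a submodule. If $\Gamma'\subset\Gamma$ are downward closed and $\Gamma-\Gamma'=\{\xi\}$, then $J_\Gamma/J_{\Gamma'}=\Ind_\TT^\BB(-\epsilon)\boxtimes\epsilon$. We have $F^*\Ind_\TT^\BB(-\epsilon)=\Ind_{\GG_F\TT}^{\GG_F\BB}(-F\epsilon)$, and this induction is exact. From (\ref{box}), the tensor identity and (\ref{twist}) we get
\begin{gather}P(J_\Gamma/J_{\Gamma'})=\RHom_{\GG_F\TT}(V,\cT(\xi)).\label{graded}\end{gather}

{\bf (III)} We claim that $P(J_\Gamma/J_{\Gamma'})=0$ whenever $\Gamma'\subset\Gamma$ are downward closed and $\|\xi\|>c$ for all $\xi\in\Gamma-\Gamma'$. If $\Gamma-\Gamma'$ is finite this follows from (\ref{graded}) and (\ref{far}). We reduce the general case to this one.

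Write $\xi=\xi_+-\xi_-$ according to the signs of the coordinates in the basis of simple roots, and let $|\cdot|_1$ be the sum of the absolute values of the coordinates. Consider a character $\epsilon'\boxtimes\epsilon$ with $\epsilon'\ge-\epsilon$ and $P(\epsilon'\boxtimes\epsilon)\ne0$, and put $\xi=\xi_0+\epsilon$. By (\ref{box}) and Lemma \ref{step}(a) there is an $\eta\in\conv(\cW\xi)$ with
$${\rm Ext}^*_\BB(V,\eta-\rho-Fx+F\epsilon')\ne0.$$
Now ${\rm Ext}^*_\BB(V,\chi)\ne0$ implies $\chi\le\nu$ for some weight $\nu$ of $V$ \cite[II.4.10]{rag}. Hence $\eta\le F\xi+\nu-(q-1)\rho$. Roots have height at most $h-1$ in absolute value, so $|\eta|_1\le(h-1)|\xi|_1$. It follows that
$$q|\xi_-|_1\le(h-1)(|\xi_+|_1+|\xi_-|_1)+C$$
with a constant $C$ independent of $\epsilon$ and $\epsilon'$. As $q\ge h$, a bound on $|\xi_+|_1$ implies a bound on $|\xi_-|_1$.

The sets $\{|\xi_+|_1\le a\}$ and $\{|\xi_-|_1>b\}$ are downward closed. By passing to a direct limit we may assume that $\Gamma\subset\{|\xi_+|_1\le a\}$. Put $\Gamma''=\Gamma'\cup\{\xi\in\Gamma:|\xi_-|_1>b\}$. For large $b$, the module $J_{\Gamma''}/J_{\Gamma'}$ is a union of finite dimensional modules all of whose composition factors are killed by $P$. Since $\Gamma-\Gamma''$ is finite, the claim follows.

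{\bf (IV)} Choose a real linear form $\ell$ which is positive on the positive roots and injective on $\Lambda$. Filter $k[\BB]$ by the modules $J_{\{\ell\le a\}}$, $a\in{\mathbb R}$. By (III), $P$ of this filtration jumps only at the finitely many values $\ell(\xi)$ with $\|\xi\|\le c$, and the jumps are given by (\ref{graded}). This proves (a).

For (b) use the given $\xi_0$; note that $\|\xi_0\|\le c$ by (\ref{far}). Put $\Gamma=\{\ell\le\ell(\xi_0)\}$. The constants form a submodule $k\subset J_\Gamma$. The composite $k\to J_\Gamma\to\Ind_\TT^\BB(0)\boxtimes0$ induces on $H^mP$ the inclusion
$$\Hom_{\GG_F\BB}(V,H^m\cT(\xi_0))\subset\Hom_{\GG_F\TT}(V,H^m\cT(\xi_0)).$$
So $H^mP(J_\Gamma)\ne0$. This group injects into $H^mP(k[\BB])=\Hom_{\GG^F}(V,H^m_{dR}(\theta))$, because $H^{m-1}P(k[\BB]/J_\Gamma)=0$.\hfill$\Box$

\section{Lattices in Deligne-Lusztig representations}\label{secfour}

We keep the notation of section \ref{secthree}. By Steinberg's theorem the simple $k[\GG^F]$-modules are the $L(\lambda)$ with $\lambda$ restricted. For such $\lambda$ put
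$$V_\lambda=\St\otimes L((q-1)\rho-\lambda)^*,$$
a test module of level $1$. The module $\St$ is a Weyl module, and $L(\lambda)\otimes L((q-1)\rho-\lambda)$ has highest weight $(q-1)\rho$. So there is a non-zero map from the former to the latter, and hence a $\GG$-linear surjection $V_\lambda\to L(\lambda)$.

Apply Lemma \ref{step}(b) to $\cT(\xi)$ successively for $n=r,\ldots,1$. The number $z$ in the $n$-th step is $\langle\xi,\beta_n^\vee\rangle$. In view of (\ref{norm}) we obtain, for $c\ge1$: if $\theta$ is $(c(h-1)-1)$-generic and $\xi\in\Xi_\theta$ satisfies $\|\xi\|\le c$, then
\begin{gather}\cT(\xi)\cong I((w-F)\xi+(q-1)\rho)[-r].\label{verma}\end{gather}

\begin{satz}\label{main} Let $\theta$ be $(h-2)$-generic. Then $H^i_{dR}(\theta)=0$ and $H^i_{crys}(Y/W,E_\theta)=0$ for all $i\ne r$. The $W$-module $M_\theta=H^r_{crys}(Y/W,E_\theta)$ is free. It is a $\GG^F$-stable lattice in the $\theta$-eigenspace of $H^r_{rig}(X)$, and
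$$M_\theta/pM_\theta\cong H^r(Y,\Omega_Y^\bullet\otimes\oE_\theta)$$
as $k[\GG^F]$-modules.
\end{satz}

{\sc Proof:} We have $q\ge h$. Use Proposition \ref{filt}(a) and (\ref{verma}) with $c=1$. Since $V_\lambda$ is projective for $\GG^F$ and for $\GG_F\TT$, we get $\Hom_{\GG^F}(V_\lambda,H^i_{dR}(\theta))=0$ for $i\ne r$ and all restricted $\lambda$. So $H^i_{dR}(\theta)$ has no simple submodule and is zero. The remaining assertions follow from (\ref{uct}), Nakayama's lemma and Theorem \ref{compare}.\hfill$\Box$\\

For a reduced word, \cite[Theorem 3.1]{gk} shows that $M_\theta\otimes K$ affords $(-1)^r$ times the Deligne-Lusztig character attached to $\theta$ (or to $\theta^{-1}$, according to conventions).

\begin{satz}\label{sharp} Fix a simple root system with $h\ge3$, and a reduced word such that $\beta_1^\vee$ is the highest coroot. Let $0\le c<h-2$. If $p$ is large enough, then for every power $q$ of $p$ and every $(\GG,F)$ of this type there is a $c$-generic $\theta$ such that $H^{r-1}_{dR}(\theta)\ne0$ and $H^r_{crys}(Y/W,E_\theta)$ has non-zero torsion.
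\end{satz}

Such words exist. Choose $v\in\cW$ and a simple root $\alpha_1$ with $v^{-1}\alpha_1^\vee$ the highest coroot, and let $s_2\cdots s_r$ be a reduced expression of $v$. In type $A$ the standard Coxeter words qualify.\\

{\sc Proof:} The roots $\gamma_i=-w\beta_i=w_{i-1}\alpha_i$ are positive and distinct, with sum $\rho-w\rho$, and $\gamma_1=\alpha_1$. Let $\lambda$ be the weight with $\langle\lambda,\alpha_1^\vee\rangle=0$ and $\langle\lambda,\alpha^\vee\rangle=h$ for the other simple roots $\alpha$. Define $\xi_0$ by
$$(w-F)\xi_0+(q-1)\rho=\lambda-\alpha_1,$$
and let $\theta$ be the character with $\xi_0\in\Xi_\theta$. Put $z_i=\langle\xi_0,\beta_i^\vee\rangle$.

We have $(w-F)(\xi_0-\rho)=\mu$, where $\mu=\lambda+\gamma_2+\cdots+\gamma_r$. Thus $\xi_0=\rho-F^{-1}\mu+O(q^{-2})$. The highest coroot is dominant and invariant under diagram automorphisms, and $\langle\mu,\beta_1^\vee\rangle>0$. So as $q$ grows, $z_1$ tends to $h-1$ from below. For $i\ge2$, $z_i$ tends to the height of $\beta_i^\vee$, which lies in $[1,h-2]$.

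Modulo $p$ we have $w\xi_0\equiv\lambda-\alpha_1+\rho$. Therefore $z_i+d_i$ is divisible by $p$, where $d_i=\langle\lambda-\alpha_1+\rho,\gamma_i^\vee\rangle$. Here $d_1=-1$, and $d_i\ge h+1-3$ for $i\ge2$. The other elements of $z_i+\ZZ$ divisible by $p$ differ from $z_i+d_i$ by non-zero multiples of $p$. Hence for large $p$ the character $\theta$ is $c$-generic, and the condition of $(h-2)$-genericity holds for all $i\ge2$.

Lemma \ref{step}(b) now applies for $n=r,\ldots,2$, both to $\cT(\xi_0)$ and to all $\cT(\xi)$ with $\xi\in\Xi_\theta$, $\|\xi\|\le1$. So these complexes have no cohomology in degrees below $r-1$. By Proposition \ref{filt}(a) neither has $\Omega_Y^\bullet\otimes\oE_\theta$. Moreover
$$H^{r-1}\cT(\xi_0)=H^0\cK_1(u,y),\qquad u=s_2\cdots s_r\xi_0-\rho,\quad y=\xi_0-\rho.$$
One has $s_1u-Fy=\lambda$ and $\lfloor\langle u,\alpha_1^\vee\rangle\rfloor=\lfloor z_1\rfloor-1=h-3$. Thus
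$$\cM_1(u,y)=\cL_0(\lambda)((h-3)D_1)\supset\cL_0(\lambda).$$
The connection maps $\cL_0(\lambda)$ to $\Omega^1_1\otimes\cL_0(\lambda)$, which has degree $-1$ on the fibres of $\pi_1$. So all global sections of $\cL_0(\lambda)$ are horizontal. We obtain a non-zero $\GG$-linear map
$$V_\lambda\to L(\lambda)\subset H^0(\cB,\cL(\lambda))\subset H^0(Z_1,\DR(\cM_1(u,y)))=\Ind_{\GG_F\BB}^\GG H^0\cK_1(u,y).$$
By Frobenius reciprocity and Proposition \ref{filt}(b), $H^{r-1}_{dR}(\theta)\ne0$.

It remains to see that this class comes from torsion; we argue as in \cite[Theorem 2.3]{gk}. For large $q$ the variety $X$ is affine \cite[9.7]{dl}, so $H^{r+1}_{rig}(X)=0$. As all residues are non-zero, Theorem \ref{crystal}(c) shows that multiplication identifies $E_\theta\otimes E_{\theta^{-1}}$ with the ideal of the boundary. By Poincar\'e duality \cite{tsuji}, $H^{r-1}_{crys}(Y/W,E_\theta)\otimes K$ is dual to $H^{r+1}_{crys}(Y/W,E_{\theta^{-1}})\otimes K=0$. Since $H^{r-2}_{dR}(\theta)=0$, the sequence (\ref{uct}) shows that $H^{r-1}_{crys}(Y/W,E_\theta)$ is torsion free, hence zero. Now (\ref{uct}) gives $H^r_{crys}(Y/W,E_\theta)[p]=H^{r-1}_{dR}(\theta)\ne0$.\hfill$\Box$\\

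The next theorem depends on the lattice $M_\theta$ itself, and not only on $M_\theta\otimes K$.

\begin{satz}\label{socle} Let $\theta$ be $(3h-4)$-generic.\\
(a) The socle of $M_\theta/pM_\theta$ is multiplicity free. If it contains $L(\lambda)$, with $\lambda$ restricted, then $\lambda-(q-1)\rho$ restricts to $\theta$ on $T_w$.\\
(b) Suppose that $\lambda-(q-1)\rho$ restricts to $\theta$, and that $2(h-1)\le\langle\lambda,\alpha^\vee\rangle\le q-1-2(h-1)$ for all simple roots $\alpha$. Then the socle of $M_\theta/pM_\theta$ is $L(\lambda)$.
\end{satz}

{\sc Proof:} (a) Write $\overline M=M_\theta/pM_\theta$. Let $R$ be the kernel of $V_\lambda\to L(\lambda)$, and put $V=\St\otimes\St^*\otimes R$. Then $V\to V_\lambda\to L(\lambda)\to0$ is exact, and $V$ and $V_\lambda$ are test modules of level $3$. Apply Proposition \ref{filt}(a) and (\ref{verma}) with $c=3$. The map
$$\Hom_{\GG^F}(V_\lambda,\overline M)\longrightarrow\Hom_{\GG^F}(V,\overline M)$$
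is then a map of finitely filtered vector spaces. Its graded pieces are the maps $\Hom_{\GG_F\TT}(V_\lambda,I_\xi)\to\Hom_{\GG_F\TT}(V,I_\xi)$, where $I_\xi=I((w-F)\xi+(q-1)\rho)$ and $\|\xi\|\le3$. Comparing kernels,
$$\dim\Hom_{\GG^F}(L(\lambda),\overline M)\le\sum_{\xi\in\Xi_\theta}\dim\Hom_{\GG_F\TT}(L(\lambda),I_\xi).$$
The $\GG_F\TT$-socle of $I(\kappa)$ is the simple module of highest weight $\kappa$, and $L(\lambda)$ is simple over $\GG_F\TT$ \cite[II.9.6]{rag}. So the right hand side counts the $\xi\in\Xi_\theta$ with $(w-F)\xi=\lambda-(q-1)\rho$. There is one such $\xi$ if $\lambda-(q-1)\rho$ restricts to $\theta$, and none otherwise.

(b) The space $\Hom_{\GG^F}(V_\lambda,\overline M)$ has the graded piece $\Hom_{\GG_F\TT}(V_\lambda,I(\lambda))\ne0$, so $\overline M\ne0$. Let $L(\lambda')$ lie in the socle, with $\lambda'\ne\lambda$ restricted. By (a), $\lambda-\lambda'=(F-w)\epsilon$ with $0\ne\epsilon\in\Lambda$. From $\|\lambda-\lambda'\|\le2(q-1)$ we get $\|\epsilon\|\le2$. There is a simple root $\alpha$ with $|\langle F\epsilon,\alpha^\vee\rangle|\ge q$, and then (\ref{norm}) gives $|\langle\lambda-\lambda',\alpha^\vee\rangle|\ge q-2(h-1)$. This contradicts the bounds on $\lambda$.\hfill$\Box$

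\begin{kor}\label{sum} Let $\theta$ and $\theta^p$ be $(h-2)$-generic. Let $\overline M^{\,j}$ be the image of $\{m\in M_\theta:\phi(m)\in p^jM_{\theta^p}\}$ in $M_\theta/pM_\theta$. Then $\overline M^{\,r+1}=0$, and in the Grothendieck group of $k[\GG^F]$-modules
$$\sum_{j>0}[\overline M^{\,j}]=\sum_{s,m}(-1)^{r+s+m}\,m\,[H^s(Y,\Omega_Y^m\otimes\oE_\theta)].$$
\end{kor}

{\sc Proof:} Apply Theorem \ref{virtual}(b) to $G=\GG^F\times T_w$ and take $\theta^p$-eigenspaces. By Theorem \ref{main} the cone is $Q[-r]$, where $Q=M_{\theta^p}/\phi(M_\theta)$. So $p^rQ=0$, which gives $\overline M^{\,r+1}=0$, and $(-1)^r[Q]$ is given by Theorem \ref{virtual}(b). The module $p^jQ/p^{j+1}Q$ is a quotient of $M_{\theta^p}/p$. By the theory of elementary divisors the kernel has a filtration whose pieces are identified, through the semilinear maps $p^{-i}\phi$, with $\overline M^{\,i}/\overline M^{\,i+1}$ for $0\le i\le j$. Also $[M_{\theta^p}/p]=[M_\theta/p]^{(p)}$, as $\phi$ is an isogeny. Hence $[p^jQ/p^{j+1}Q]=[\overline M^{\,j+1}]^{(p)}$. Summing over $j\ge0$ and undoing the twist gives the formula.\hfill$\Box$\\

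{\it Remarks:} (1) Let $\GG$ be connected reductive, and let $\GG'$ be the simply connected cover of its derived group. Both groups give the same $Y$, and the torsor $X$ for $\GG$ is the push-out of the one for $\GG'$. So $E_\theta$ is the crystal attached to $\GG'$ and the pull back of $\theta$. Theorem \ref{main} and Corollary \ref{sum} therefore hold for $\GG$, and Theorem \ref{socle} describes the restriction of $M_\theta/pM_\theta$ to $\GG'^F$.

(2) For ${\rm GL}_{d+1}$ and a standard Coxeter word, $Y$ is the iterated blow-up of ${\mathbb P}^d$ considered in \cite[\S4]{gk}; see \cite{wang}. The residues of the crystal $E(j)$ of \cite{gk} are congruent modulo $\ZZ$ to the numbers $-j(q^m-1)/(q^{d+1}-1)$ for $1\le m\le d$. Suppose that no rational number of absolute value at most $d-1$ in one of these $d$ classes is divisible by $p$. Then $H^d_{crys}(Y/W,E(j))$ is free of rank $(q-1)(q^2-1)\cdots(q^d-1)$, and all other cohomology groups vanish; the rank is taken from \cite[Corollary 4.5]{gk}. By Theorem \ref{sharp}, for no $d\ge2$ can the bound $d-1$ be lowered.

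(3) Theorem \ref{sharp} shows that $h-2$ is the best uniform constant in Theorem \ref{main}. We do not determine exactly which characters outside this range give torsion, and we do not claim that the constant $3h-4$ in Theorem \ref{socle} is optimal.

\begin{thebibliography}{99}
\bibitem{bb} A. Beilinson, J. Bernstein, A generalization of Casselman's submodule theorem, in: Representation theory of reductive groups, Progr. Math. 40, Birkh\"auser (1983).
\bibitem{bnp} C. Bendel, D. Nakano, C. Pillen, On the vanishing ranges for the cohomology of finite groups of Lie type, Int. Math. Res. Not. (2011).
\bibitem{bo} P. Berthelot, A. Ogus, Notes on crystalline cohomology, Princeton University Press (1978).
\bibitem{bmr} R. Bezrukavnikov, I. Mirkovi\'c, D. Rumynin, Singular localization and intertwining functors for reductive Lie algebras in prime characteristic, Nagoya Math. J. 184 (2006).
\bibitem{br} C. Bonnaf\'e, R. Rouquier, Compactification des vari\'et\'es de Deligne-Lusztig, Ann. Inst. Fourier 59 (2009), 621--640.
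\bibitem{bkk} D. Burns, M. Kakde, W. Kim, On a refinement of the Birch and Swinnerton-Dyer Conjecture in positive characteristic, arXiv:1805.03611.
\bibitem{dl} P. Deligne, G. Lusztig, Representations of reductive groups over finite fields, Ann. of Math. 103 (1976), 103--161.
\bibitem{ev} H. Esnault, E. Viehweg, Lectures on vanishing theorems, Birkh\"auser (1992).
\bibitem{gk} E. Grosse-Kl\"onne, On the crystalline cohomology of Deligne-Lusztig varieties, arXiv:1408.3360.
\bibitem{gm} A. Grothendieck, J. Murre, The tame fundamental group of a formal neighbourhood of a divisor with normal crossings on a scheme, Lecture Notes in Math. 208 (1971).
\bibitem{hj} B. Haastert, J. C. Jantzen, Filtrations of the discrete series of ${\rm SL}_2(q)$ via crystalline cohomology, J. Algebra 132 (1990).
\bibitem{hk} O. Hyodo, K. Kato, Semi-stable reduction and crystalline cohomology with logarithmic poles, Ast\'erisque 223 (1994).
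\bibitem{ja} J. C. Jantzen, Zur Reduktion modulo $p$ der Charaktere von Deligne und Lusztig, J. Algebra 70 (1981), 452--474.
\bibitem{rag} J. C. Jantzen, Representations of algebraic groups, second edition, Amer. Math. Soc. (2003).
\bibitem{kato} K. Kato, Logarithmic structures of Fontaine-Illusie, in: Algebraic analysis, geometry, and number theory, Johns Hopkins Univ. Press (1989), 191--224.
\bibitem{katotor} K. Kato, Toric singularities, Amer. J. Math. 116 (1994).
\bibitem{kin} L. Kindler, Regular singular stratified bundles and tame ramification, arXiv:1210.5077.
\bibitem{lattice} D. Le, B. V. Le Hung, B. Levin, S. Morra, Serre weights and Breuil's lattice conjecture in dimension three, Forum Math. Pi 8 (2020).
\bibitem{llhlm} D. Le, B. V. Le Hung, B. Levin, S. Morra, Generic decompositions of Deligne-Lusztig representations, arXiv:2405.18002.
\bibitem{niz} W. Nizio\l, Toric singularities: log-blow-ups and global resolutions, J. Algebraic Geom. 15 (2006).
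\bibitem{sath} A. Sathyanarayana, Galois module structure of Deligne-Lusztig varieties for ${\rm GL}_3$, arXiv:2610.40335.
\bibitem{shiho} A. Shiho, Crystalline fundamental groups II. Log convergent cohomology and rigid cohomology, J. Math. Sci. Univ. Tokyo 9 (2002).
\bibitem{shihopar} A. Shiho, Parabolic log convergent isocrystals, preprint (2010).
\bibitem{tsuji} T. Tsuji, Poincar\'e duality for logarithmic crystalline cohomology, Compositio Math. 118 (1999).
\bibitem{wang} Y. Wang, Cohomology and geometry of Deligne-Lusztig varieties for ${\rm GL}_n$, arXiv:2208.02569.
\bibitem{yao} Z. Yao, Logarithmic de Rham-Witt complexes via the d\'ecalage operator, J. Inst. Math. Jussieu 22 (2023).
\end{thebibliography}

\end{document}
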